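\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,bm}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\cR}{c_{\rm R}}
\newcommand{\cI}{c_{\rm I}}
\newcommand{\dR}{d_{\rm R}}
\newcommand{\dI}{d_{\rm I}}

\title{On the energy and backreaction of the gravitino in cosmology: the solution of two puzzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Casagrande, Dudas and Peloso found that the energy operator and the instantaneous hamiltonian of the longitudinal gravitino define different Fock spaces even at high momenta, and that the goldstino action does not seem to reproduce the energy. We solve both puzzles. We first compute the exact energy density, pressure and scalar source of the Rarita--Schwinger field in any flat FLRW spacetime. For a time-dependent mass the energy contains a term quadratic in the momentum, which their expression lacks. We then prove that, for non-vanishing sound speed, the energy averaged over any smooth time window is diagonal in the adiabatic particle basis to all orders in the inverse momentum. A state of minimum energy at a sharp time has instead, generically, a divergence that no local counterterm removes. An explicit shift of the background by gravitino bilinears makes the instantaneous hamiltonian the source of the Friedmann constraint at all momenta, up to four-fermion terms. We renormalize the three sources, with a counterterm given in closed form. Finally, we recover from the goldstino action every term of the energy that grows with the momentum, using the fact that the unitary-gauge metric is the composite Volkov--Akulov metric.}

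\begin{document}
\maketitle
\flushbottom

\section{Introduction}

An expanding universe creates gravitinos, and those of helicity $\pm1/2$ are created far more efficiently than a gravitational coupling would suggest \cite{KKLV,GTR,NPS}. The effect is strongest when their sound speed vanishes during the evolution \cite{Hasegawa,KLM,Dudas}. The formalism is by now well developed. The consistency of the quantisation was established in \cite{SU}, spectra for constant and evolving masses were obtained in \cite{KLMW}, and the mode equations for any number of chiral multiplets were given in \cite{KLMVW}. These works treat the gravitino on a prescribed background. To find how the produced particles modify that background, one needs their energy-momentum tensor.

This step was taken by Casagrande, Dudas and Peloso \cite{CDP}. They compared the energy operator, defined by $T^0{}_0$, with the hamiltonian of the canonically normalized field, which they call instantaneous and which is normally used to count particles. For spins up to one, the Fock spaces of the two operators agree at high momenta. For the longitudinal gravitino they found two puzzles. First, the Bogolyubov coefficient between the two Fock spaces tends to a nonzero constant. Second, the goldstino action of \cite{BCD} gives the instantaneous hamiltonian but apparently not the energy, in tension with the equivalence theorem \cite{ET}. They proposed to define the vacuum by minimizing the energy at an initial time, and left the renormalization and the backreaction open. To our knowledge, these questions have not been settled since.

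Our purpose is to answer them for the action considered in \cite{CDP}. The starting observation is that the constraint which defines the longitudinal gravitino contains the Hubble rate. When it is solved on an arbitrary, off-shell FLRW metric, what remains is an ordinary Majorana fermion with two derivative couplings to the background. Varying this action gives the exact energy density, pressure and scalar source. The energy agrees with \cite{CDP} for a constant mass $m$. In general it contains a further term proportional to $H\dot m k^2$, which dominates at large momentum $k$.

The mismatch of the Fock spaces turns out to be an effect of evaluating the energy at a sharp time. After any smooth time average, the energy is diagonal in the adiabatic basis to all orders in $1/k$. When the averaged energy per particle is positive, the Bogolyubov coefficient between its ground state and that of the instantaneous hamiltonian is $\Ord(1/k)$, as for lower spins. The same result excludes the vacuum proposed in \cite{CDP}. We also show that the instantaneous hamiltonian is itself the source of the Friedmann constraint, for a scale factor that differs from the unitary-gauge one by a gravitino bilinear. At high momenta this bilinear is the goldstino term of the Volkov--Akulov metric, and including it solves the second puzzle.

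The methods we use have precedents. Minimizing a time-averaged energy is due to Olbermann \cite{Olbermann}; see \cite{NNP} for spin $1/2$. Quadratic corrections to homogeneous variables, which keep them canonical, are familiar in quantum cosmology \cite{EMP,ST} and are an instance of the reduction of \cite{FJ}. Adiabatic states and adiabatic subtraction for spin $1/2$ are treated in \cite{Hollands,dRFNT}. The composite vierbein goes back to \cite{VA}, and the St\"uckelberg form of broken supergravity to \cite{VS}; see \cite{BDO,FVP,DGS} for curved and time-dependent backgrounds. What is new here are the resulting statements about the gravitino.

Section \ref{sec:field} derives the reduced action and the energy-momentum tensor. Section \ref{sec:fock} deals with the first puzzle and the initial state, Section \ref{sec:back} with the backreaction and Section \ref{sec:ren} with the renormalization. Section \ref{sec:eq} is devoted to the second puzzle, and Section \ref{sec:end} states the limits of the analysis. Two appendices contain the spinor algebra for the gravitino and for the goldstino.

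\section{The spin-3/2 field in an arbitrary FLRW spacetime}\label{sec:field}

We use the signature $(+,-,-,-)$ and set $M_{\rm P}=1$. The action is $S_B+S_\Psi$, with
\begin{equation}
\begin{aligned}
S_B&=\int d^4x\,e\left[-\frac R2+\frac12(\partial\phi)^2-V(\phi)\right],\\
S_\Psi&=-\frac i2\int d^4x\,e\,\bar\Psi_\mu\gamma^{\mu\nu\rho}\D_\nu\Psi_\rho\ ,\qquad
\D_\mu\equiv\nabla_\mu+\frac i2\,m(\phi)\gamma_\mu\ .
\end{aligned}
\label{action}
\end{equation}
Here $\Psi_\mu$ is a Majorana field, $m$ is real and $\nabla$ is torsion-free. This is the theory of \cite{CDP}. It describes, to quadratic order in the fermions and in the unitary gauge, supergravity with orthogonal nilpotent superfields \cite{FKT} and supergravity with one chiral multiplet on a real trajectory \cite{KKLV}.

\subsection{The constraint and the reduced action}

Since the energy is obtained by varying the lapse, we keep it arbitrary:
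\begin{equation}
ds^2=N^2dt^2-a^2d\vec x^{\,2}\ ,\qquad H\equiv\frac{\dot a}{Na}\ ,\qquad\Upsilon\equiv3(H^2+m^2)\ .
\end{equation}
The functions $N$, $a$ and $m$ are smooth, with $\Upsilon>0$, and for now they obey no field equation. Dirac matrices with an explicit time or space index are the flat ones. In terms of $\psi_\mu=\sqrt a\,\Psi_\mu$ and $\theta\equiv\gamma^i\psi_i$, the lagrangian density is
\begin{equation}
\mathcal L=\frac i2\psi_i^\dagger\gamma^{ij}\dot\psi_j
-\frac N2\left[\frac ia\bar\psi_i\gamma^{ijl}\partial_j\psi_l+m\bar\psi_i\gamma^{ij}\psi_j\right]
-\psi_0^\dagger\left[i\gamma^{ij}\partial_i\psi_j+a(m+iH\gamma^0)\theta\right].
\label{Lfull}
\end{equation}
For $N=a$ this is the conformal-time lagrangian of \cite{CDP}. The component $\psi_0$ is a Lagrange multiplier.

We expand in modes $e^{i\bm k\cdot\bm x}$ in a unit coordinate volume\footnote{In expectation values on homogeneous and isotropic states, $\sum_{\bm k}$ stands for $\int d^3k/(2\pi)^3$. Fermion bilinears are antisymmetrically ordered.} and write $p\equiv k/a$. The helicities $\pm3/2$ decouple and have the action of a Majorana fermion of mass $m$. Their contribution is the standard spin-$1/2$ one, and we leave it implicit. The constraint fixes the helicities $\pm1/2$ in terms of the Majorana spinor $\vartheta$ defined by
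\begin{equation}
\theta=p\sqrt{\frac2\Upsilon}\,\gamma^0\vartheta\ .
\label{canon}
\end{equation}
The hermitian matrices
\begin{equation}
\tau_1=\gamma^0\,\hat k\cdot\vec\gamma\ ,\qquad\tau_2=-i\,\hat k\cdot\vec\gamma\ ,\qquad\tau_3=\gamma^0
\end{equation}
satisfy the Pauli algebra. All the operators we need are built from $s_a(\bm k)\equiv\frac12\vartheta^\dagger_{\bm k}\tau_a\vartheta_{\bm k}$ through the four densities
\begin{equation}
x=\frac1{a^3}\sum_{\bm k}p\,s_1\ ,\quad y=\frac1{a^3}\sum_{\bm k}p\,s_2\ ,\quad
z=\frac1{a^3}\sum_{\bm k}s_3\ ,\quad w=\frac1{a^3}\sum_{\bm k}p^2s_3\ .
\label{moments}
\end{equation}
In Appendix \ref{app:red} we insert the solution of the constraint in (\ref{Lfull}). The result is
\begin{equation}
S_\vartheta=\int dt\left\{\frac i2\sum_{\bm k}\vartheta^\dagger\dot\vartheta-a^3\left[N(x+mz)+A\dot H+B\dot m\right]\right\},
\label{Sred}
\end{equation}
where
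\begin{equation}
A\equiv\frac{2x+3mz}{\Upsilon}\ ,\qquad B\equiv-\frac{2y+3Hz}{\Upsilon}\ .
\label{AB}
\end{equation}
Without $A$ and $B$, this would be the action of a minimally coupled spin-$1/2$ field.

\subsection{The instantaneous hamiltonian}

Setting $N=1$, the instantaneous hamiltonian is $a^3h$, with
\begin{equation}
h=x+mz+A\dot H+B\dot m=\cR x+\cI y+Mz\ ,
\label{h}
\end{equation}
\begin{equation}
\cR=1+\frac{2\dot H}\Upsilon\ ,\qquad\cI=-\frac{2\dot m}\Upsilon\ ,\qquad 2M+m=3(m\cR+H\cI)\ .
\label{cM}
\end{equation}
This is the hamiltonian of \cite{CDP}, whose coefficients are $C_{\rm R,I}=-c_{\rm R,I}$. The sound speed is $c_s=|\cR+i\cI|$. The equation of motion is $i\dot\vartheta=\bm b\cdot\bm\tau\,\vartheta$, with $\bm b=(\cR p,\cI p,M)$. It gives $\dot{\bm s}=2\,\bm b\times\bm s$, and therefore
\begin{equation}
\begin{aligned}
\dot x+4Hx&=2\cI w-2My\ ,\\
\dot y+4Hy&=2Mx-2\cR w\ ,\\
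\dot z+3Hz&=2\cR y-2\cI x\ .
\end{aligned}
\label{bloch}
\end{equation}

\subsection{The energy-momentum tensor}

The spatially averaged energy density $\rho$, pressure $P$ and scalar source $J$ are defined, at $N=1$, by
\begin{equation}
\delta S_\Psi=\int dt\,a^3\left[-\rho\,\delta N+3P\,\delta\ln a-J\,\delta m\right].
\end{equation}
With $\rho_\phi=\frac12\dot\phi^2+V$, $P_\phi=\frac12\dot\phi^2-V$ and $m_{,\phi}=dm/d\phi$, they enter the background equations as
\begin{equation}
3H^2=\rho_\phi+\rho\ ,\qquad2\dot H+3H^2=-P_\phi-P\ ,\qquad\ddot\phi+3H\dot\phi+V_{,\phi}=-m_{,\phi}J\ .
\label{einstein}
\end{equation}

These sources can be computed from (\ref{Sred}). Indeed, start from a solution of the Rarita--Schwinger equation and vary $(N,a,m)$ at fixed $\vartheta$, adjusting $\psi_i$ so that the constraint remains satisfied. Along this family the longitudinal part of $S_\Psi$ equals $S_\vartheta$. The adjustment of $\psi_i$ does not contribute at first order, because $S_\Psi$ is stationary in the fermions.

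At fixed $\vartheta$, the products $a^4x$, $a^4y$ and $a^3z$ do not vary, while $\delta H=\partial_t\,\delta\ln a-H\delta N$. Let $a^3Q$ be the variational derivative of (\ref{Sred}) with respect to $H$, treated as an independent function. Then
\begin{equation}
\rho=x+mz+HQ\ ,\qquad3P=\cR x+\cI y-\dot Q-3HQ\ .
\label{rhoP}
\end{equation}
Using $\Omega\equiv\partial_mA-\partial_HB=-12(mx+Hy)/\Upsilon^2$, the variations with respect to $H$ and $m$ are
\begin{equation}
\begin{aligned}
Q&=\frac{2(\dot x+3Hx)+3m(\dot z+3Hz)}\Upsilon+\dot m\,\Omega\ ,\\
J&=z+\frac{2(\dot y+3Hy)+3H(\dot z+3Hz)}\Upsilon+\dot H\,\Omega\ .
\end{aligned}
\end{equation}
Equations (\ref{cM}) and (\ref{bloch}) reduce them to
\begin{equation}
Q=\frac{2(my-Hx+2\cI w)}\Upsilon\ ,\qquad J=z+\frac{4(mx+Hy-\cR w)}\Upsilon\ .
\label{QJ}
\end{equation}
Equations (\ref{rhoP}) and (\ref{QJ}) are exact. With (\ref{bloch}) one verifies that they obey
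\begin{equation}
\dot\rho+3H(\rho+P)=\dot m\,J\ ,
\label{ward}
\end{equation}
which is the compatibility condition of (\ref{einstein}).

\subsection{Discussion on the energy operator}

Written out, the energy density is
\begin{equation}
\rho=\dR x+\dI y+mz-\frac{8H\dot m}{\Upsilon^2}\,w\ ,\qquad
\dR=1-\frac{2H^2}\Upsilon\ ,\quad\dI=\frac{2mH}\Upsilon\ .
\label{rho}
\end{equation}
The first three terms are the energy operator of \cite{CDP}. The fourth is absent there, so we derive it a second time, directly from (\ref{Lfull}). The lapse appears in the constraint through $H$, and this contributes $-iaH\bar\psi_0\theta$ to $a^3\rho$. The divergence of the Rarita--Schwinger equation gives the known relation $a\gamma^0\psi_0=-(\cR+i\cI\gamma^0)\theta$ \cite{KKLV,CDP}. Since $\sum_{\bm k}\theta^\dagger\theta=0$ by the Majorana condition, one finds
\begin{equation}
-iaH\sum_{\bm k}\bar\psi_0\theta=H\cI\sum_{\bm k}\bar\theta\theta=\frac{4H\cI}\Upsilon\,a^3w\ ,
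\end{equation}
in agreement with (\ref{rho}).\footnote{The term is contained in the covariant tensor of \cite{CDP}. With $v^\mu=\bar\Psi^\mu\gamma^\rho\Psi_\rho$, the three total derivatives in that tensor contribute $\frac i2[Hv^0+\dot v^0-(\dot v^0+3Hv^0)]=-iHv^0$ to the spatial average of $T^0{}_0$.} It will appear a third time in Section \ref{sec:eq}, from the goldstino action.

\section{The two Fock spaces and the first puzzle}\label{sec:fock}

In this section we work on a compact time interval on which $c_s>0$. Estimates at large $k$ hold in operator norm, uniformly on the interval.

\subsection{The energy at a sharp time}

Each pair of momenta $\pm\bm k$ carries four fermionic oscillators, the components of $\vartheta_{\bm k}$, and $\bm s(-\bm k)=\bm s(\bm k)$. An operator $\bm v\cdot\bm s$ has norm $|\bm v|$. Its ground state fills the two negative eigenvalues of $\bm v\cdot\bm\tau$ and has $\langle\bm s\rangle=-\hat{\bm v}$. The Bogolyubov coefficient between this state and the ground state of the instantaneous hamiltonian is therefore
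\begin{equation}
|\B_k|^2=\frac12\left(1-\hat{\bm v}\cdot\hat{\bm b}\right).
\label{bog}
\end{equation}
The energy is $a^3\rho=\sum_{\bm k}E_k$, where $E_k=\bm v\cdot\bm s$ and $\bm v=(\dR p,\ \dI p,\ m+4H\cI p^2/\Upsilon)$. Defining $d_\parallel\equiv(\cR\dR+\cI\dI)/c_s$, we obtain
\begin{equation}
|\B_\infty|^2=\frac12\quad\text{if }H\dot m\neq0\ ,\qquad\quad
|\B_\infty|^2=\frac12\left(1-\frac{d_\parallel}{|\dR+i\dI|}\right)\quad\text{if }H\dot m=0\ .
\label{Binf}
\end{equation}
The second expression is the one of \cite{CDP}. The first shows that the mismatch is of order one even for an arbitrarily slow evolution, as soon as $H\dot m\neq0$.

\subsection{The time-averaged energy}

To separate the oscillating part of $E_k$, we write $\cR+i\cI=c_se^{i\xi}$ and define
\begin{equation}
r_1+ir_2=e^{-i\xi}(s_1+is_2)\ ,\quad r_3=s_3\ ,\qquad d\sigma=\frac{c_s}a\,dt\ ,\qquad\mu=\frac a{c_s}\Big(M-\frac{\dot\xi}2\Big)\ .
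\label{rot}
\end{equation}
With a prime denoting $d/d\sigma$, the equations of motion become
\begin{equation}
r_1'=-2\mu r_2\ ,\qquad r_2'=2\mu r_1-2kr_3\ ,\qquad r_3'=2kr_2\ .
\label{req}
\end{equation}
These are the equations of a flat-space fermion of mass $\mu(\sigma)$. They have a formal c-number solution $\bm n=(1,0,0)+\Ord(1/k)$, generated by the recursion
\begin{equation}
n_3=\frac{\mu n_1}k-\frac{n_2'}{2k}\ ,\qquad n_2=\frac{n_3'}{2k}\ ,\qquad n_1=\sqrt{1-n_2^2-n_3^2}\ .
\end{equation}
The first equation in (\ref{req}) follows from these three. The first terms are
\begin{equation}
\begin{aligned}
n_1&=1-\frac{\mu^2}{2k^2}+\frac{3\mu^4-\mu'^2+2\mu\mu''}{8k^4}+\Ord(k^{-6})\ ,\\
n_2&=\frac{\mu'}{2k^2}+\Ord(k^{-4})\ ,\qquad n_3=\frac\mu k-\frac{2\mu^3+\mu''}{4k^3}+\Ord(k^{-5})\ .
\end{aligned}
\label{nexp}
\end{equation}
Fix a positive integer $q$ and truncate $\bm n$ at order $k^{-q-1}$. It then solves (\ref{req}) up to $\Ord(k^{-q-1})$, so that
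\begin{equation}
I_k\equiv\bm n\cdot\bm r\qquad\text{obeys}\qquad I_k'=\Ord(k^{-q-1})\ .
\label{inv}
\end{equation}
The operator $1+I_k$ is the adiabatic occupation number, summed over helicities and averaged over $\pm\bm k$. We call a state \emph{adiabatic} if $\langle\bm r\rangle=-\bm n$ to all orders in $1/k$. This property is preserved in time, because the evolution (\ref{req}) is a rotation.

Let now $F(t)\geq0$ be smooth and supported inside the interval, and let $t_0$ be any time in the interval. We claim that, for every $q$,
\begin{equation}
\int dt\,F\,E_k=\left[\kappa_F\,k+\Ord(1)\right]I_k(t_0)+\Ord(k^{-q})\ ,
\label{smear}
\end{equation}
where the square bracket is a c-number and
\begin{equation}
\kappa_F=\int dt\,\frac{F\kappa}a\ ,\qquad\kappa=d_\parallel+\frac{4H\cI}{\Upsilon c_s}\Big(M-\frac{\dot\xi}2\Big)\ .
\label{kappa}
\end{equation}

To prove this, write the left-hand side as $\int d\sigma\,\bm f\cdot\bm r$. The functions $f_a$ are smooth and compactly supported, with $f_{1,2}=\Ord(k)$ and $f_3=\Ord(k^2)$. The definition of $I_k$, and integration by parts with (\ref{req}), give the exact identities
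\begin{equation}
\begin{gathered}
\int f_1r_1=\int\frac{f_1}{n_1}\left(I_k-n_2r_2-n_3r_3\right),\\
\int f_2r_2=-\frac1{2k}\int f_2'\,r_3\ ,\qquad
\int f_3r_3=\frac1k\int\Big(\mu f_3\,r_1+\frac12f_3'\,r_2\Big)\ .
\end{gathered}
\end{equation}
Suppose that $\bm f$ and all its $\sigma$-derivatives are $\Ord(k^j)$. These identities turn $\int\bm f\cdot\bm r$ into $\int(f_1/n_1)I_k+\int\tilde{\bm f}\cdot\bm r$, where $\tilde{\bm f}$ is again compactly supported and is $\Ord(k^{j-1})$ with all its derivatives. After $q+2$ steps we are left with $\int g\,I_k+\Ord(k^{-q})$. Only the first two steps contribute to $g$ at order $k$, and they give $g=f_1+\mu f_3/k+\Ord(1)$. Hence
\begin{equation}
\int d\sigma\,g=\int dt\,F\left[p\,d_\parallel+\frac{4H\cI p^2}\Upsilon\,\frac\mu k\right]+\Ord(1)=\kappa_Fk+\Ord(1)\ .
\end{equation}
By (\ref{inv}), replacing $I_k(\sigma)$ with $I_k(t_0)$ costs $\Ord(k^{-q})$. This proves (\ref{smear}).

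\subsection{Discussion on the Fock spaces and the initial state}

Equation (\ref{smear}) solves the first puzzle. However short the time window, the averaged energy is diagonal in the adiabatic basis at high momenta, and a particle carries the energy $\kappa p$. The remainder in (\ref{smear}) is itself linear in $\bm r(t_0)$. Thus, if $\kappa_F>0$, the ground state of the averaged energy has $\langle\bm r\rangle=-\bm n$ to all orders and is adiabatic. In the frame (\ref{rot}), both $\bm n$ and $\hat{\bm b}$ equal $(1,0,0)+\Ord(1/k)$, and (\ref{bog}) gives
\begin{equation}
|\B_k|=\Ord(1/k)\ .
\end{equation}
This is the behaviour found in \cite{CDP} for spins $0$ and $1$.

Consider instead the state that minimizes the energy at a sharp time $t_0$. It has $\langle I_k(t_0)\rangle\to-1+2|\B_\infty(t_0)|^2$. By (\ref{smear}), its averaged energy exceeds that of an adiabatic state by
\begin{equation}
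2\,|\B_\infty(t_0)|^2\,\kappa_F\,k+o(k)
\end{equation}
in each mode. Unless $\B_\infty(t_0)\kappa_F=0$, the sum over momenta diverges quartically. The coefficient depends on the background at $t_0$, which may lie outside the support of $F$, so no local counterterm can cancel it. The vacuum proposed in \cite{CDP} is therefore not admissible when the mismatch is present. For $\kappa_F>0$, minimizing the averaged energy repairs the proposal.

The sign of $\kappa$ depends on the model. For a constant mass, $\kappa=\dR\,{\rm sign}(\cR)$ with $1/3\leq\dR\leq1$. It is then positive on any history that starts near de Sitter space and never reaches $c_s=0$.

For one chiral multiplet, $V=2m_{,\phi}^2-3m^2$, and the background equations give $\cR+i\cI=(2m_{,\phi}-i\dot\phi)/(2m_{,\phi}+i\dot\phi)$. Whenever the scalar crosses a zero of $m_{,\phi}$, one has $\kappa=-\dR<0$. For windows with $\kappa_F<0$ the adiabatic basis still diagonalizes the averaged energy, but each high-momentum particle lowers it, and no adiabatic state is a minimum. The effect can be large. For $m=m_0\phi^2/4$ and small oscillations $\phi\propto\cos m_0t$, one has $\xi\simeq2m_0t$ and $\Upsilon\simeq3H^2$, so that
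\begin{equation}
\kappa\simeq-\frac{4m_0}{3H}\sin2m_0t
\label{kappaosc}
\end{equation}
at leading order in $H/m_0$. This comes entirely from the last term of (\ref{rho}). The next section explains how such an energy acts on the geometry.

\section{The backreaction on the geometry}\label{sec:back}

\subsection{The instantaneous hamiltonian as a source}

We now let the background be dynamical. Since (\ref{action}) omits four-fermion terms, we work to first order in the bilinears. At this order, the inhomogeneous bosonic fluctuations sourced by the gravitino do not affect the homogeneous equations.

Introduce auxiliary variables $\tilde H$ and $\pi$, and the action
\begin{equation}
\begin{aligned}
S_1=\int dt\Big\{&a^3(2-A)\dot{\tilde H}+(\pi-a^3m_{,\phi}B)\dot\phi+\frac i2\sum_{\bm k}\vartheta^\dagger\dot\vartheta\\
&-N\left[\Ham_0(a,\pi)+a^3(x+mz)\right]\Big\}\ ,
\end{aligned}
\label{S1}
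\end{equation}
where $A$ and $B$ are evaluated at $\tilde H$, and
\begin{equation}
\Ham_0(a,\pi)=-3a^3\tilde H^2+\frac{\pi^2}{2a^3}+a^3V\ .
\end{equation}
After eliminating $\pi=a^3\dot\phi/N$ and integrating by parts,
\begin{equation}
S_1=S_B+S_\vartheta\big|_{H\to\tilde H}+3\int dt\,Na^3(\tilde H-H)^2\ .
\end{equation}
The equation for $\tilde H$ is $\tilde H=H-Q/6$. Substituting it back gives $S_B+S_\vartheta$ up to quartic terms, so (\ref{S1}) is an equivalent action.

The first term of (\ref{S1}) shows that the variable conjugate to $\tilde H$ is not the volume $a^3$. The canonical variables are
\begin{equation}
\tilde a^3=a^3\Big(1-\frac A2\Big)\ ,\qquad\tilde H=H-\frac Q6\ ,\qquad\tilde\pi=\pi-a^3m_{,\phi}B\ ,
\label{shift}
\end{equation}
together with $\phi$ and $\vartheta$. Setting $X\equiv\tilde\pi^2/(2\tilde a^6)$ and expanding to first order,
\begin{equation}
\begin{aligned}
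\Ham_0(a,\pi)&=\Ham_0(\tilde a,\tilde\pi)+\frac{\tilde a^3A}2\big(-3\tilde H^2-X+V\big)+Bm_{,\phi}\tilde\pi\\
&=\Big(1+\frac A2\Big)\Ham_0(\tilde a,\tilde\pi)+\tilde a^3\Big(-AX+Bm_{,\phi}\frac{\tilde\pi}{\tilde a^3}\Big)\ .
\end{aligned}
\end{equation}
The last bracket is $A\dot H+B\dot m$, evaluated with the unperturbed equations
\begin{equation}
\dot H\to-X\ ,\qquad\dot m\to m_{,\phi}\,\tilde\pi/\tilde a^3\ .
\label{onshell}
\end{equation}
It completes $x+mz$ to the instantaneous hamiltonian (\ref{h}). With $\tilde N=N(1+A/2)$ we arrive at
\begin{equation}
S_1=\int dt\left\{2\tilde a^3\dot{\tilde H}+\tilde\pi\dot\phi+\frac i2\sum_{\bm k}\vartheta^\dagger\dot\vartheta
-\tilde N\left[\Ham_0(\tilde a,\tilde\pi)+\tilde a^3h\right]\right\}+\Ord(\vartheta^4)\ ,
\label{Sfinal}
\end{equation}
where $h$ is a function on phase space through (\ref{onshell}). The system (\ref{einstein}) is thus equivalent to the Hamilton equations of $\Ham_0+\tilde a^3h$, with the Friedmann constraint
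\begin{equation}
3\tilde H^2=X+V+h\ .
\label{friedmann}
\end{equation}
Note that $\tilde H$ is a canonical variable. For $\tilde N=1$ it is related to the expansion rate by $\dot{\tilde a}/\tilde a=\tilde H-\frac16\partial h/\partial\tilde H$.

As a check, (\ref{shift}) gives $3\tilde H^2=3H^2-HQ$ and $X=\frac12\dot\phi^2-A\dot H-B\dot m$ at $N=1$. Then (\ref{friedmann}) becomes $3H^2=\rho_\phi+x+mz+HQ$, in agreement with (\ref{rhoP}).

We have made no expansion in momentum and have not assumed $c_s\neq0$. The two operators compared in \cite{CDP} describe the same backreaction: $\rho$ is the source for the unitary-gauge variables, and $h$ is the source for the variables (\ref{shift}). The relation between the two sets is local in time and contains no integral over the past evolution.

\subsection{A relativistic gas of gravitinos}

On the constraint surface we may replace $\Upsilon$ by $X+V+3m^2$ in $\cR$ and $\cI$. This changes $h$ by a bilinear times $\Ham_0$, which is absorbed in $\tilde N$. The sound speed becomes
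\begin{equation}
c_s^2(\phi,X)=\frac{(V+3m^2-X)^2+8m_{,\phi}^2X}{(V+3m^2+X)^2}\ .
\end{equation}
Assume $c_s>0$, and consider particles with definite adiabatic occupation numbers $\mathcal N_k$ and with momenta much larger than all background rates. They contribute $\mathcal N_k\,\bm n$ to $\langle\bm r\rangle$. At leading order in $1/k$, their contribution to $z$ is negligible and $x+iy=e^{i\xi}\mathcal C/\tilde a^4$, where $\mathcal C=\sum_{\bm k}k\,\mathcal N_k$ is conserved. It follows that $x\,\delta\cR+y\,\delta\cI=\mathcal C\,\delta c_s/\tilde a^4$. The backreaction of the gas is therefore generated by
\begin{equation}
\Ham_0+\frac{\mathcal C}{\tilde a}\,c_s(\phi,X)\ .
\label{gas}
\end{equation}

For one chiral multiplet $c_s\equiv1$. The gas then gravitates as ordinary radiation and exerts no force on the scalar at this order. The large oscillations (\ref{kappaosc}) are entirely accounted for by the change of variables.

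\section{Renormalization of the zero-point energy}\label{sec:ren}

We assume again $c_s>0$, and take a homogeneous and isotropic adiabatic state. All the sources follow from the two sums
\begin{equation}
\E=\sum_{\bm k}\langle kr_1+\mu r_3\rangle\ ,\qquad\Z=\sum_{\bm k}\langle r_3\rangle\ ,\qquad\E'=\mu'\Z\ .
\end{equation}
Indeed, (\ref{req}) gives $kr_2=r_3'/2$ and $k^2r_3=\mu kr_1-r_3''/4$, so that
\begin{equation}
a^4(x+iy)=e^{i\xi}\Big(\E-\mu\Z+\frac i2\Z'\Big)\ ,\quad a^3z=\Z\ ,\quad a^5w=\mu(\E-\mu\Z)-\frac14\Z''\ .
\label{dict}
\end{equation}
Conversely, for any two functions obeying $\E'=\mu'\Z$, the quantities (\ref{dict}) solve (\ref{bloch}).

With the lapse restored, $\dot\sigma=Nc_s/a$ and the hamiltonian term of (\ref{Sred}) is ${\rm Re}[\dot\sigma e^{-i\xi}a^4(x+iy)]+(\dot\sigma\mu+\dot\xi/2)a^3z$. We vary it at fixed $\vartheta$ and use (\ref{dict}). The terms in $\delta\xi$ form a total derivative, and what remains is
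\begin{equation}
\langle\delta S_\vartheta\rangle=-\int dt\left[\E\,\delta\dot\sigma+\dot\sigma\Z\,\delta\mu\right].
\label{var}
\end{equation}

The divergences are read from (\ref{nexp}). Choose a constant comoving scale $k_0$ and define
\begin{equation}
\begin{aligned}
\E_0&=\int_0^\infty\frac{k^2dk}{2\pi^2}\left[\langle kr_1+\mu r_3\rangle+k+\frac{\mu^2}{2k}-\Theta(k-k_0)\frac{\mu^4+\mu'^2}{8k^3}\right],\\
\Z_0&=\int_0^\infty\frac{k^2dk}{2\pi^2}\left[\langle r_3\rangle+\frac\mu k-\Theta(k-k_0)\frac{4\mu^3+2\mu''}{8k^3}\right].
\end{aligned}
\label{sub}
\end{equation}
Because the state is adiabatic to all orders, both brackets are $\Ord(k^{-5})$ together with all their time derivatives. Hence $\E_0$ and $\Z_0$ are finite and smooth. They also obey $\E_0'=\mu'\Z_0$, since each subtracted power of $k$ does.

We regulate by continuing the momentum integrals to $3-\varepsilon$ dimensions, $k^2dk\to k^{2-\varepsilon}dk$. Pure powers then integrate to zero and, up to $\Ord(\varepsilon)$,
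\begin{equation}
\E=\E_0+L(\mu^4+\mu'^2)\ ,\qquad\Z=\Z_0+L(4\mu^3+2\mu'')\ ,\qquad L=\frac{k_0^{-\varepsilon}}{16\pi^2\varepsilon}\ .
\end{equation}
When inserted in (\ref{var}), the terms in $L$ are exactly the variation of $-L\int dt\,(\dot\sigma\mu^4-\dot\mu^2/\dot\sigma)$. The divergences of $\rho$, $P$ and $J$ are therefore cancelled together by the single counterterm
\begin{equation}
S_{\rm ct}=\frac{\Lambda^{-\varepsilon}}{16\pi^2\varepsilon}\int dt\,a^{3-\varepsilon}\,\mathcal L_{\rm ct}\ ,\qquad
\mathcal L_{\rm ct}=c_s\nu^4-\frac{(\dot\nu+H\nu)^2}{c_s}\ ,\qquad\nu\equiv\frac{M-\dot\xi/2}{c_s}\ ,
\label{ct}
\end{equation}
where $t$ is the proper time and $\Lambda$ is the renormalization scale. The cancellation leaves the finite action
\begin{equation}
S_{\rm loc}=-\frac1{16\pi^2}\int dt\,a^3\,\mathcal L_{\rm ct}\,\ln\frac{a\Lambda}{k_0}\ .
\label{loc}
\end{equation}

The renormalized sources are thus given by (\ref{rhoP}), (\ref{QJ}) and (\ref{dict}) evaluated on $(\E_0,\Z_0)$, plus the variation of (\ref{loc}). The dependence on $k_0$ cancels between the two parts. Each part obeys (\ref{ward}), the first by (\ref{bloch}) and the second by invariance under time reparametrizations. As usual, finite local terms may be added to (\ref{loc}) and have to be fixed by matching.

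The counterterm is the FLRW value of a local, diffeomorphism-invariant functional of the metric, the mass and the unit normal $u^\mu$ to the slices. One only has to replace a dot by $u^\mu\nabla_\mu$, and $H$ by $\frac13\nabla_\mu u^\mu$. Where $\dot\phi\neq0$, $u_\mu$ is the normalized gradient of $\phi$, as in the effective theory of inflation \cite{EFT}.

For a constant mass $S_\Psi$ contains no preferred slicing, and this provides a test. Let $\eta\equiv\dot H/\Upsilon$, so that $c_s=1+2\eta$ and $\nu=m(1+3\eta)/(1+2\eta)$. Through four derivatives,
\begin{equation}
\begin{aligned}
\mathcal L_{\rm ct}&=m^4(1+6\eta+6\eta^2)-m^2(H^2+2H\dot\eta)\\
&=m^4+m^2(2\dot H-H^2)-2H^2\dot H+\frac23\dot H^2-\frac23H\ddot H\ .
\end{aligned}
\end{equation}
Up to total derivatives under $\int dt\,a^3$, one has $\dot H\simeq-3H^2$ and $H\ddot H\simeq-\dot H^2-3H^2\dot H$. Likewise $R=-6(\dot H+2H^2)\simeq6H^2$ and $R^2\simeq36\dot H^2$. Therefore
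\begin{equation}
\mathcal L_{\rm ct}\simeq m^4-7m^2H^2+\frac43\dot H^2\simeq m^4-\frac76\,m^2R+\frac1{27}R^2\ .
\label{cov}
\end{equation}
The structure $H^2\dot H$, which no curvature-squared invariant can produce, has cancelled. The transverse helicities add $m^4-\frac16m^2R$. In de Sitter space the $m$-derivative of the sum is $8m(m^2+4H^2)$, against $4m(m^2+H^2)$ for spin $1/2$. These are the polynomials $(2s+1)\,m\,[m^2+(s+\frac12)^2H^2]$ of the spectral measure for spin $s$ \cite{CH}, with a common normalization.

It was remarked in \cite{CDP} that the energy operator shows nothing special at vanishing sound speed. The singularity appears in its renormalization. For a constant mass, $M\to-m/2$ as $c_s\to0$, and the two terms of $\mathcal L_{\rm ct}$ grow as $m^4/(16c_s^3)$ and $-m^2\dot c_s^2/(4c_s^5)$.

\section{The equivalence theorem and the second puzzle}\label{sec:eq}

We introduce the goldstino $\zeta$ through $\Psi_\mu=\sqrt2\,\D_\mu\zeta$. The commutator of two derivatives gives
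\begin{equation}
i\gamma^{\mu\nu\rho}\D_\nu\D_\rho\zeta=\frac i2\left(G^{\mu\nu}+3m^2g^{\mu\nu}\right)\gamma_\nu\zeta-\partial_\nu m\,\gamma^{\mu\nu}\zeta\ ,
\end{equation}
where $G^{\mu\nu}$ is the Einstein tensor. Using the Majorana flip relations, one finds on any spacetime
\begin{equation}
S_\Psi[\sqrt2\,\D\zeta]=S_G+\int d^4x\,e\,\big(G^{\mu\nu}-T_\phi^{\mu\nu}\big)\,t_{\mu\nu}\ ,\qquad
t_{\mu\nu}\equiv\frac i2\,\bar\zeta\gamma_{(\mu}\D_{\nu)}\zeta\ ,
\label{split}
\end{equation}
where $T_\phi^{\mu\nu}$ is the energy-momentum tensor of the scalar and
\begin{equation}
S_G=\int d^4x\,e\left[\big(T_\phi^{\mu\nu}+3m^2g^{\mu\nu}\big)\,t_{\mu\nu}+\partial_\mu m\,\bar\zeta\gamma^{\mu\nu}\D_\nu\zeta\right].
\label{SG}
\end{equation}
With $f^2=V+3m^2$, the tensor multiplying $t_{\mu\nu}$ is $[f^2-\frac12(\partial\phi)^2]g^{\mu\nu}+\partial^\mu\phi\,\partial^\nu\phi$. The terms of (\ref{SG}) with a derivative on the fermion are then those of the goldstino lagrangian of \cite{BCD} used in \cite{CDP}, for the field $f\zeta$ and up to a constant phase. Thus $S_G$ is a covariant completion of that lagrangian.

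The second term in (\ref{split}) vanishes when the background obeys the Einstein equations. This is why the gravitino and goldstino lagrangians were found to agree in \cite{CDP}. Its variation with respect to the metric does not vanish, however, and so the two energies differ. Since $\delta S_B=\frac12\int e\,(G^{\mu\nu}-T^{\mu\nu}_\phi)\,\delta g_{\mu\nu}$, the term can be absorbed in the metric:
\begin{equation}
S_B[g]+S_\Psi[\sqrt2\,\D\zeta]=S_B[\hat g]+S_G+\Ord(\zeta^4)\ ,\qquad g_{\mu\nu}=\hat g_{\mu\nu}-2t_{\mu\nu}\ .
\label{VA}
\end{equation}
The goldstino action sources $\hat g$. The gravitino sources $g$, which is the Volkov--Akulov metric built from $\hat g$ and the goldstino.

We can now compute the gravitino energy from the goldstino alone. Let $\rho_G$ be the energy density derived from $S_G$, so that $3H^2-\rho_\phi=\rho_G$ for the metric $\hat g$. After spatial averaging, (\ref{VA}) shifts the lapse by $-t^0{}_0$ and $\ln a$ by $-\frac13t^i{}_i$. For the metric $g$, the combination $3H^2-\rho_\phi$ therefore equals
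\begin{equation}
\rho_{\rm VA}=\rho_G+(6H^2-\dot\phi^2)\,t^0{}_0-2H\,\partial_t\,t^i{}_i\ .
\label{rhoVA}
\end{equation}

The canonical goldstino is $\chi=a^{3/2}\Upsilon^{1/2}\zeta$, and we denote its densities (\ref{moments}) by $x_G$, $y_G$, $z_G$, $w_G$. We write $\approx$ for equality up to operators that stay bounded in each mode as $k\to\infty$. In Appendix \ref{app:gold} we evaluate (\ref{rhoVA}) and find
\begin{equation}
\rho_{\rm VA}\approx x_G+\frac H\Upsilon\Big[-2Hx_G-2my_G-4\cI w_G+12\cI(mx_G-Hy_G)\Big]\ .
\label{rhoVA2}
\end{equation}
We also show there that the substitution $\Psi_i=\sqrt2\,\D_i\zeta$ in (\ref{canon}) maps the goldstino equation of motion to that of $\vartheta$, up to $\Ord(1/k)$, and that it implies
\begin{equation}
x\approx x_G\ ,\qquad y\approx-y_G\ ,\qquad w\approx-w_G+3(mx_G-Hy_G)\ .
\label{map}
\end{equation}
Combining the last two equations and comparing with (\ref{rhoP}) and (\ref{QJ}),
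\begin{equation}
\rho_{\rm VA}\approx x+\frac{2H}\Upsilon\left(my-Hx+2\cI w\right)=x+HQ\approx\rho\ .
\end{equation}
This solves the second puzzle. The goldstino reproduces the coefficients $\dR$ and $\dI$, as well as the $k^2$ term, for any value of $H/m$. Moreover $-t^i{}_i\approx A/2$, so that at high momenta the scale factor $\tilde a$ of Section \ref{sec:back} is that of the metric $\hat g$.

\section{Further comments and open problems}\label{sec:end}

For the action (\ref{action}), the usual way of counting gravitinos is compatible with the Einstein equations and with the equivalence theorem. The time-averaged energy selects the adiabatic particles, and the instantaneous hamiltonian generates their backreaction in the variables (\ref{shift}). The mismatch found in \cite{CDP} therefore requires no revision of the occupation numbers computed in the literature. The energy per particle does require care. At high momenta it is $c_sp$ in (\ref{friedmann}) and $\kappa p$ in (\ref{einstein}), and each value must be used with its own background variables.

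Several questions remain open. We have neglected four-fermion terms, so our backreaction equations hold only while the shifts (\ref{shift}) are small. In models with nonlinear supersymmetry, the high-momentum results apply below the cutoff of the effective theory. We have written the counterterm without reference to $u^\mu$ only for a constant mass and through four derivatives. We have not included the uneaten fermions that mix with the gravitino in models with several chiral multiplets \cite{NPS,KLMVW}. Finally, the sources (\ref{rhoP})--(\ref{QJ}) and the action (\ref{Sfinal}) are regular at $c_s=0$, but the counterterm (\ref{ct}) is not. We have therefore not determined the renormalized evolution through a zero of the sound speed.

\appendix

\section{Algebra of the reduced action}\label{app:red}

Take $\bm k$ along the third axis and let $\alpha=1,2$. With $\lambda\equiv\gamma^\alpha\psi_\alpha$, we decompose
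\begin{equation}
\psi_\alpha=\psi_\alpha^{\rm t}-\frac12\gamma^\alpha\lambda\ ,\qquad\psi_3=-\gamma^3(\theta-\lambda)\ ,\qquad\gamma^\alpha\psi_\alpha^{\rm t}=0\ .
\end{equation}
The field $\psi^{\rm t}$ carries the helicities $\pm3/2$ and decouples. Using $\gamma^{ij}=\gamma^i\gamma^j+\delta^{ij}$, the remaining parts of the three bilinears in (\ref{Lfull}) are
\begin{equation}
\begin{gathered}
\psi_i^\dagger\gamma^{ij}\dot\psi_j=\frac32\lambda^\dagger\dot\lambda-\theta^\dagger\dot\lambda-\lambda^\dagger\dot\theta\ ,\qquad
i\bar\psi_i\gamma^{ijl}\partial_j\psi_l=-\frac k2\,\bar\lambda\gamma^3\lambda\ ,\\
\bar\psi_i\gamma^{ij}\psi_j=-\frac32\bar\lambda\lambda+\bar\theta\lambda+\bar\lambda\theta\ .
\end{gathered}
\label{bil}
\end{equation}
The constraint reads $p\gamma^3\lambda=(m+iH\gamma^0)\theta$. Writing $m+iH=\sqrt{\Upsilon/3}\,e^{i\delta}$ and using (\ref{canon}), its solution is
\begin{equation}
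\lambda=K\theta=-\sqrt{\frac23}\,\gamma^3e^{i\delta\gamma^0}\gamma^0\vartheta\ ,\qquad K=-\frac{\gamma^3(m+iH\gamma^0)}p=-K^\dagger\ .
\end{equation}
Since $K$ is antihermitian, $\theta^\dagger\dot\lambda+\lambda^\dagger\dot\theta=\theta^\dagger\dot K\theta$. With $\dot p=-NHp$, the kinetic term becomes
\begin{equation}
\frac i2\psi_i^\dagger\gamma^{ij}\dot\psi_j=\frac i2\vartheta^\dagger\dot\vartheta-\dot\delta\,s_3
-\frac{2p}\Upsilon\left[(\dot H+NH^2)\,s_1-(\dot m+NHm)\,s_2\right],
\label{kin}
\end{equation}
where $\dot\delta=3(m\dot H-H\dot m)/\Upsilon$. The other terms require
\begin{equation}
\bar\lambda\lambda=-\frac43s_3\ ,\quad
\bar\lambda\gamma^3\lambda=\frac4\Upsilon\left[(m^2-H^2)s_1+2mHs_2\right],\quad
\bar\theta\lambda=\bar\lambda\theta=\frac{4p}\Upsilon(ms_1+Hs_2)\ .
\end{equation}
The second term of (\ref{Lfull}) is then $-N[p(\dR s_1+\dI s_2)+ms_3]$. We add it to (\ref{kin}) and use $\dR+2H^2/\Upsilon=1$ and $\dI=2mH/\Upsilon$. The sum over momenta gives (\ref{Sred}).

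\section{The goldstino in the FLRW spacetime}\label{app:gold}

The covariant derivatives are
\begin{equation}
\D_0\zeta=\dot\zeta+\frac i2Nm\gamma^0\zeta\ ,\qquad\D_i\zeta=\partial_i\zeta+\frac{ia}2\gamma_i(m-iH\gamma^0)\zeta\ .
\end{equation}
The spatial averages of the bilinears in (\ref{SG}) are therefore
\begin{equation}
\begin{gathered}
t^0{}_0=\frac i{2N}\zeta^\dagger\dot\zeta-\frac{mz_G}{2\Upsilon}\ ,\qquad t^i{}_i=-\frac{2x_G+3mz_G}{2\Upsilon}\ ,\\
\partial_\mu m\,\bar\zeta\gamma^{\mu\nu}\D_\nu\zeta=\frac{\dot m}N\,\frac{3Hz_G-2y_G}\Upsilon\ .
\end{gathered}
\label{tcomp}
\end{equation}
In (\ref{SG}), $t^0{}_0$ is multiplied by $\rho_\phi+3m^2$ and $t^i{}_i$ by $3m^2-P_\phi$. On the background these coefficients equal $\Upsilon$ and $\Upsilon\cR$. The hamiltonian density of $\chi$ is then
\begin{equation}
h_G=\cR x_G-\cI y_G+(M+m)z_G\ .
\label{hG}
\end{equation}
The goldstino densities thus obey (\ref{bloch}) with $\cI\to-\cI$ and $M\to M+m$, and on-shell $\Upsilon t^0{}_0\approx\cR x_G-\cI y_G$.

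To find $\rho_G$ we vary $N$ at fixed $\zeta$, recalling that $\rho_\phi$ and $P_\phi$ contain $\dot\phi^2/2N^2$. Since $z_G\approx0$, the result is $\rho_G\approx x_G+\dot\phi^2\,t^0{}_0$. Next, (\ref{tcomp}) and $\dot\Upsilon/\Upsilon=3H(\cR-1)-3m\cI$ give
\begin{equation}
\begin{aligned}
-2\Upsilon\,\partial_t\,t^i{}_i\approx{}&-8Hx_G-4\cI w_G-4(M+m)y_G+6m(\cR y_G+\cI x_G)\\
&-6\left[H(\cR-1)-m\cI\right]x_G\ .
\end{aligned}
\end{equation}
Here $\dot z_G$ has been kept, because it grows with $k$ although $z_G$ does not. Inserting these expressions in (\ref{rhoVA}) and eliminating $M$ with (\ref{cM}) gives (\ref{rhoVA2}).

Finally, $\theta=\sqrt{2a}\,\gamma^i\D_i\zeta$ and (\ref{canon}) give
\begin{equation}
\vartheta=i\tau_1\Big(1-\frac i2\,\bm\omega\cdot\bm\tau\Big)\chi\ ,\qquad\bm\omega=\frac3p\,(H,m,0)\ .
\label{U}
\end{equation}
Up to $\Ord(k^{-2})$, this is a rotation by $\bm\omega$ followed by a rotation by $\pi$ around the first axis:
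\begin{equation}
s_1=s_1^G+\frac{3m}p\,s_3^G\ ,\qquad s_2=-s_2^G+\frac{3H}p\,s_3^G\ ,\qquad s_3=-s_3^G+\frac3p\big(ms_1^G-Hs_2^G\big)\ .
\end{equation}
Equation (\ref{map}) follows. Using (\ref{cM}), one also finds $\bm b\cdot\bm s=p\,(\cR s_1^G-\cI s_2^G)+(M+m)s_3^G+\Ord(1/k)$, which is the mode hamiltonian of (\ref{hG}). The time derivative of the matrix in (\ref{U}) is $\Ord(1/k)$. The two equations of motion therefore agree up to $\Ord(1/k)$, mass terms included.

\end{document}
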